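\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cale}{{\mathcal E}}
\newcommand{\calm}{{\mathcal M}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\fin}{{\mathrm{fin}}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Moyal formula and Stone--von Neumann theorem]{Moyal formula and Stone--von Neumann theorem for symplectic reflection algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

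\begin{document}
\begin{abstract}
Let $G$ be a finite subgroup of $Sp(V)$. We prove a Moyal formula for every symplectic reflection algebra of $G$: a product of exponentials is an integral of exponentials against an explicit compactly supported measure. The formula uses no polarization and converges for all complex values of the parameters. It gives a Fr\'echet algebra of entire functions and, for $G\subset Sp(2n,\R)$, a deformation of the twisted convolution algebra of the Heisenberg group. We then prove the Stone--von Neumann theorem for this deformation: its Banach representations of finite length form the category $\calo$ of the rational Cherednik algebra. We also describe the associated $C^*$-algebra in terms of the unitary objects of $\calo$.
\end{abstract}
\maketitle

\section{Introduction}

In this paper, we exponentiate symplectic reflection algebras and classify the representations of the resulting algebras. Let $(V,\omega)$ be a symplectic vector space and $G\subset Sp(V)$ a finite group. The standard quantization of the orbifold $V/G$ is the crossed product of the Weyl algebra with $G$. Etingof and Ginzburg \cite{EG} deformed it to an algebra $H_{t,c}$ with relations
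\[
[u,v]=t\,\omega(u,v)+\sum_s c_s\,\omega_s(u,v)\,s,\qquad u,v\in V,
\]
where $s$ runs over the symplectic reflections in $G$. These algebras are the local models for the deformations of quantized symplectic orbifolds considered by Dolgushev and Etingof \cite{DE}.

\medskip

The analytic theory of the Weyl algebra rests on two facts. One is the Moyal formula $e^\xi e^\eta=e^{t\omega(\xi,\eta)/2}e^{\xi+\eta}$, which gives the Heisenberg group and a convergent star product. The other is the Stone--von Neumann theorem, which classifies the representations of this relation. Halbout and Tang \cite{HT} obtained a Moyal type formula for $H_{t,c}$ from the symbol calculus of the Dunkl operator. Their group is $\Z_2$, their construction depends on a polarization, and their product is a formal series. They asked how to proceed when there is no polarization, and what the $K$-theory of the deformed algebras is.

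\medskip

Our aim is to prove both facts for all finite groups and all complex parameters $c$. First, we construct explicit measures $\mu_{\xi,\eta}$ on $V\times G$ such that
\[
e^\xi e^\eta=\int_{|\zeta|\le|\xi|+|\eta|}e^\zeta g\;d\mu_{\xi,\eta}(\zeta,g),
\qquad \|\mu_{\xi,\eta}\|\le e^{A(|\xi|+|\eta|)^2}
\]
(Theorem \ref{thm:moyal}). Here $G$ may be a quaternionic reflection group, which has no invariant polarization. It follows that the product of $H_{t,c}$ converges on entire functions of order two and minimal type, and is entire in $(t,c)$ (Theorem \ref{thm:entire}). This growth condition is sharp already for the Weyl algebra. When $G\subset Sp(2n,\R)$, the formula makes the compactly supported measures on $\R^{2n}\times G$ into an associative algebra $\calm_c$, which takes the place of the Heisenberg group.

\medskip

Second, we classify the representations of $\calm_c$ (Theorem \ref{thm:svn}). \emph{The Banach representations of $\calm_c$ of finite length, with closed intertwining operators as morphisms, form a category equivalent to the category $\calo$ of $H_{1,c}$.} We assume no unitarity, no growth condition and no positivity of the energy. Thus category $\calo$, which is defined in \cite{GGOR} by a lowest weight condition, is forced by the exponentiated commutation relations alone. In particular, for every $c$ the irreducible representations are indexed by those of $G$.

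\medskip

Explicit formulas for the product of $H_{t,c}$ have been studied before. Sharapov and Skvortsov \cite{SS} gave a recursive construction of the formal product for arbitrary $G$, and wrote its first order term as an integral. For $\R^2/\Z_2$, Sharapov, Skvortsov and Sukhanov \cite{SSS} found an integral formula to all orders, from which convergence in that case can be read off. Their paper also lists the earlier computations of structure constants for this example. For the trivial group, Theorem \ref{thm:entire} is due to Omori, Maeda, Miyazaki and Yoshioka \cite{OMMY}. We do not know of an earlier convergence theorem for general $G$, or of an earlier version of Theorem \ref{thm:svn} with $c\ne0$.

\medskip

The main idea is to view a product of exponentials as a polygonal path in $V$ and to straighten it. Straightening produces correction terms in which the path is folded by an element of $G$. Folding creates new corners, and the obvious estimate of the resulting series converges only for short paths. We use instead a quadratic functional of the path which is unchanged by folding and which decreases at least by the area swept in straightening. It is analogous to Glimm's interaction potential for conservation laws \cite{Gl}.

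\medskip

In Section 2, we recall symplectic reflection algebras and category $\calo$. In Section 3, we state the Moyal formula and derive the convergent star product and the algebra $\calm_c$. Section 4 contains the Stone--von Neumann theorem and the computation of the $C^*$-algebra of $\calm_c$. The Moyal formula is proved in Section 5.

\medskip

We list some questions which are left open.
\begin{enumerate}
\item Our results concern the linear model $V/G$. We do not construct a convergent quantization of a curved symplectic orbifold.
\item An object of $\calo$ has many Banach completions. One may ask whether those of polynomial growth have the same smooth vectors, as in the Casselman--Wallach theorem.
\item Section 4 needs a $G$-stable real form of $V$. In its absence the natural representations are those in which $V$ acts by bounded operators. We do not know whether, for $t\ne0$, they always factor through finite dimensional algebras.
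\end{enumerate}

\section{Symplectic reflection algebras}

In this section, we fix notation and state the known results that we use.

Let $(V,\omega)$ be a complex symplectic vector space of dimension $d=2n>0$, let $G\subset Sp(V)$ be finite, and fix a $G$-invariant Hermitian norm on $V$. An element $s\in G$ is a symplectic reflection if $1-s$ has rank two. Then $\omega_s(u,v)=\omega(\pi_su,\pi_sv)$, where $\pi_s$ projects onto the image of $1-s$ along its kernel. Let $t\in\C$, and let $c$ be a complex class function on the symplectic reflections. Put
\[
\kappa_1=t\omega,\qquad \kappa_s=c_s\omega_s,
\]
and $\kappa_g=0$ for all other $g\in G$. The algebra $H=H_{t,c}$ is the quotient of $T(V)\rtimes G$ by the relations $[u,v]=\sum_{s\in G}\kappa_s(u,v)s$.

By \cite[Theorem 1.3]{EG}, symmetrization is a linear isomorphism $S(V)\otimes\C G\to H$. We use it to transport the product of $H$ to a product $\star$ on $\C G$-valued polynomials on $V^*$. Note that for $\xi\in V$ the element $\xi^k\in H$ corresponds to the polynomial $\langle\xi,p\rangle^k$.

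By the \emph{real case} we mean the following situation. We have $t=1$, and $V$ has an orthonormal basis $x_1,\dots,x_n,y_1,\dots,y_n$ with
\[
\omega(y_j,x_k)=\delta_{jk},\qquad\omega(x_j,x_k)=\omega(y_j,y_k)=0.
\]
The group $G$ acts on the $x_j$ by unitary matrices and on the $y_j$ by the conjugate matrices. It preserves the real form
\[
V_\R=\Big\{\sum_j(a_jx_j-\bar a_jy_j):\ a\in\C^n\Big\},
\]
on which $i\omega$ is a real symplectic form. An orthonormal basis of $V_\R$ is $e_j=(y_j-x_j)/\sqrt2$, $e_{n+j}=i(x_j+y_j)/\sqrt2$. Every finite subgroup of $Sp(2n,\R)$ arises in this way, since it is conjugate to a subgroup of $U(n)$. The parameter $c$ remains complex.

In the real case $H$ is a rational Cherednik algebra. The $x_j$ commute with each other, and so do the $y_j$. Let $\alpha_s$ be a unit vector in the span of the $x_j$ with $s\alpha_s=\lambda_s\alpha_s$, $\lambda_s\neq1$. Induction on the degree of $P\in\C[x]$ gives Dunkl's formula
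\begin{equation}\label{eq:dunkl}
[y_j,P]=\frac{\partial P}{\partial x_j}+\sum_{s}\frac{c_s\,\omega(y_j,\alpha_s)}{1-\lambda_s}\,\frac{P-s(P)}{\alpha_s}\,s.
\end{equation}
The element $z=\sum_sc_s(1-\lambda_s)^{-1}s$ is central in $\C G$. The oscillator $h=\sum_jx_jy_j+z$ commutes with $G$ and satisfies
\begin{equation}\label{eq:euler}
[h,x_j]=x_j,\qquad[h,y_j]=-y_j.
\end{equation}

The category $\calo$ consists of the finitely generated $H$-modules on which the $y_j$ act locally nilpotently. We need two facts from \cite{GGOR} and \cite[Section 3]{EM}.
\begin{enumerate}
\item Every object of $\calo$ has finite length and is a direct sum of finite dimensional generalized eigenspaces of $h$.
\item The simple objects $L(\tau)$ are indexed by the irreducible representations $\tau$ of $G$. One has $L(\tau)=\C[x]\tau$, and the $y_j$ kill $\tau$.
\end{enumerate}
As in \cite{ES}, we call $L(\tau)$ \emph{unitary} if it has a $G$-invariant positive definite Hermitian form for which $x_j^*=y_j$. Such a form is determined by its restriction to $\tau$, so it is unique up to a scalar.

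\section{Folded paths and Moyal formula}

In this section $G$, $t$ and $c$ are arbitrary, except in Section \ref{subsec:conv}.

\subsection{Product of exponentials}

A \emph{path} is a tuple $w=(\xi_1,\dots,\xi_N;g)$ with $\xi_j\in V$ and $g\in G$. Its length is $\ell(w)=\sum|\xi_j|$. We put $\sigma_j=\xi_1+\dots+\xi_{j-1}$, so that $\sigma_{N+1}$ is the endpoint, and
\[
e^w=e^{\xi_1}\cdots e^{\xi_N}g .
\]
For the moment $e^w$ is a formal power series in $\xi_1,\dots,\xi_N$ with coefficients in $H$.

\begin{definition}
Let $2\le j\le N$, $u,r\in[0,1]$ and $s\in G$. With $\zeta=\sigma_j+u\xi_j$, the corresponding \emph{fold} of $w$ is
\[
w(j,u,r,s)=\big(r\zeta,\ (1-r)s\zeta,\ (1-u)s\xi_j,\ s\xi_{j+1},\dots,s\xi_N;\ sg\big).
\]
\end{definition}

Thus we replace an initial part of $w$ by its chord, choose a point on the chord, and apply $s$ to all the later segments. A fold has at most $N+1$ segments and length at most $\ell(w)$.

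\begin{lemma}\label{lem:fold}
For every path $w$,
\begin{equation}\label{eq:recursion}
e^w=e^{\sigma_{N+1}}g+\sum_{j=2}^N\sum_{s\in G}\kappa_s(\sigma_j,\xi_j)\int_0^1\!\!\int_0^1e^{w(j,u,r,s)}\,r\,dr\,du .
\end{equation}
\end{lemma}
\begin{proof}
Let $\zeta=\xi+u\eta$. Duhamel's formula gives $\frac d{du}e^\zeta=\int_0^1e^{a\zeta}\eta e^{(1-a)\zeta}da$, and
\[
e^\zeta\eta-e^{a\zeta}\eta e^{(1-a)\zeta}=\int_a^1e^{r\zeta}[\xi,\eta]e^{(1-r)\zeta}dr .
\]
Hence $\frac d{du}\big(e^\zeta e^{(1-u)\eta}\big)=-\int_0^1e^{r\zeta}[\xi,\eta]e^{(1-r)\zeta}e^{(1-u)\eta}\,r\,dr$. Integrating over $u$, we get
\begin{equation}\label{eq:two}
e^\xi e^\eta=e^{\xi+\eta}+\sum_{s\in G}\kappa_s(\xi,\eta)\int_0^1\!\!\int_0^1e^{r\zeta}\,s\,e^{(1-r)\zeta}e^{(1-u)\eta}\,r\,dr\,du .
\end{equation}
Apply this to $(\xi,\eta)=(\sigma_j,\xi_j)$, multiply on the right by $e^{\xi_{j+1}}\cdots e^{\xi_N}g$, and sum over $j$.
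\end{proof}

This suggests defining measures on $V\times G$ by $\mu^0_w=\delta_{(\sigma_{N+1},g)}$ and
\begin{equation}\label{eq:mu}
\mu_w^{m+1}=\sum_{j=2}^N\sum_{s\in G}\kappa_s(\sigma_j,\xi_j)\int_0^1\!\!\int_0^1\mu^m_{w(j,u,r,s)}\,r\,dr\,du .
\end{equation}
So $\mu^m_w$ is a finite sum of images of polynomial densities on the cube $[0,1]^{2m}$. The densities are homogeneous polynomials of degree $2m$ in the $\xi_j$, and the maps to $V$ are linear in the $\xi_j$. For a compactly supported measure $\nu$ on $V\times G$, let $\|\nu\|$ be its total variation and let
\[
\widehat\nu(p)=\int e^{\langle\zeta,p\rangle}g\;d\nu(\zeta,g)\in\C G,\qquad p\in V^*.
\]
Finally, put $A=\frac{|G|}4\max_{|u|=|v|=1}\sum_{s\in G}|\kappa_s(u,v)|$.

\begin{theorem}\label{thm:moyal}
Let $w=(\xi_1,\dots,\xi_N;g)$ be a path of length $\ell$.
\begin{enumerate}
\item The measure $\mu^m_w$ is supported in $\{|\zeta|\le\ell\}\times G$, and
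\[
\|\mu^m_w\|\le\frac{(A\ell^2)^m}{m!}.
\]
Hence $\mu_w=\sum_m\mu_w^m$ converges and $\|\mu_w\|\le e^{A\ell^2}$.
\item We have
\[
\sum_{k_1,\dots,k_N\ge0}\frac{\xi_1^{k_1}\star\cdots\star\xi_N^{k_N}\star g}{k_1!\cdots k_N!}\,(p)=\widehat\mu_w(p),
\]
with absolute and locally uniform convergence in $\xi_1,\dots,\xi_N,p$.
\end{enumerate}
\end{theorem}

We postpone the proof to Section \ref{sec:proof}. We abbreviate $\mu_{(\xi,\eta;1)}$ to $\mu_{\xi,\eta}$.

\begin{example}
If $G$ is trivial, folds preserve the endpoint, and (2) gives $\mu_{\xi,\eta}=e^{t\omega(\xi,\eta)/2}\delta_{\xi+\eta}$.
\end{example}

\subsection{A convergent star product}

Let $\cale$ be the Fr\'echet space of entire functions $a=\sum_ga_gg:V^*\to\C G$ such that
\[
\|a\|_\epsilon=\sum_g\sup_p|a_g(p)|e^{-\epsilon|p|^2}<\infty\qquad\text{for all }\epsilon>0 .
\]
By Cauchy's estimates, Taylor series converge in $\cale$. In particular polynomials are dense.

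\begin{theorem}\label{thm:entire}
The product $\star$ extends uniquely to a continuous associative product on $\cale$. For $a,b\in\cale$, the element $a\star b$ is an entire function of $(t,c)$. Moreover $e^{\xi_1}\star\cdots\star e^{\xi_N}\star g=\widehat\mu_w$.
\end{theorem}
\begin{proof}
Fix $\epsilon>0$, and put $R=8A+2/\epsilon$ and $\delta=1/(2R)$. We claim that for all polynomials $a,b$,
\begin{equation}\label{eq:cont}
\|a\star b\|_\epsilon\le16^d\,\|a\|_\delta\|b\|_\delta .
\end{equation}
Since $G$ acts isometrically, we may assume that $a$ and $b$ are scalar valued.

Let $\xi^*\in V^*$ be the Hermitian dual of $\xi$, and let $d\gamma=(R/\pi)^de^{-R|\xi|^2}d\xi$. If $a$ is homogeneous of degree $j$, then $a=\int(\xi^j/j!)\,a(R\xi^*)\,d\gamma(\xi)$ in $S(V)$, as one checks on monomials. Theorem \ref{thm:moyal} (1) gives
\[
\|\widehat\mu_{\xi,\eta}\|_\epsilon\le e^{(A+1/(4\epsilon))(|\xi|+|\eta|)^2}\le e^{R(|\xi|^2+|\eta|^2)/4}.
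\]
So the integral in the formula
\[
a\star b=\iint\widehat\mu_{\xi,\eta}\;a(R\xi^*)\,b(R\eta^*)\,d\gamma(\xi)\,d\gamma(\eta)
\]
converges absolutely. To verify the formula, take $a,b$ homogeneous of degrees $j,k$, and average over the multiplications of $\xi$ and of $\eta$ by scalars of modulus one. By Theorem \ref{thm:moyal} (2), this replaces $\widehat\mu_{\xi,\eta}$ by $\xi^j\star\eta^k/(j!\,k!)$, and the integral becomes $a\star b$.

Now $|a(R\xi^*)|\le\|a\|_\delta e^{R|\xi|^2/2}$ and $\int e^{3R|\xi|^2/4}d\gamma=4^d$. This proves (\ref{eq:cont}), and the first assertion follows by density. For polynomials, $a\star b$ is polynomial in $(t,c)$, and (\ref{eq:cont}) is locally uniform in $(t,c)$. This gives the second assertion. The last one follows from Theorem \ref{thm:moyal} (2).
\end{proof}

\begin{remark}
Minimal type cannot be replaced by finite type. For trivial $G$ and $[y,x]=t$, the series for $e^{ay^2}\star e^{bx^2}$ at the origin is $\sum_m\binom{2m}m(t^2ab/4)^m$, which diverges when $|t^2ab|>1$.
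\end{remark}

\subsection{The convolution algebra}\label{subsec:conv}

Consider the real case. Folds of paths in $V_\R$ stay in $V_\R$. Let $\calm_c$ be the space of compactly supported complex measures on $V_\R\times G$, with the product
\[
\nu\star\nu'=\iint\mu_{(\xi,\,g\eta;\,gg')}\,d\nu(\xi,g)\,d\nu'(\eta,g').
\]
The integral makes sense because $\mu_w$ is weakly continuous and locally bounded in $w$.

\begin{proposition}\label{prop:conv}
The algebra $\calm_c$ is associative, and $\nu\mapsto\widehat\nu$ embeds it in $(\cale,\star)$. For a path $w$ in $V_\R$ we have $\mu_w=\delta_{(\xi_1,1)}\star\cdots\star\delta_{(\xi_N,1)}\star\delta_{(0,g)}$.
\end{proposition}
\begin{proof}
The map $\nu\mapsto\widehat\nu$ is injective because the Fourier transform is, and it is multiplicative by Theorem \ref{thm:entire}. All the assertions follow.
\end{proof}

For $c=0$, the algebra $\calm_c$ is the crossed product with $G$ of the usual twisted convolution algebra of $\R^{2n}$.

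\section{Stone--von Neumann theorem}

Throughout this section we are in the real case, with $c$ arbitrary. Equation (\ref{eq:two}) tells us what the Weyl form of the commutation relations should be.

\begin{definition}
A \emph{representation} is a complex Banach space $F$ with an action of $G$ by bounded operators and a strongly continuous family of bounded operators $U(\xi)$, $\xi\in V_\R$, such that $U(0)=1$, $gU(\xi)=U(g\xi)g$, and
\begin{equation}\label{eq:weyl}
U(\xi)U(\eta)=U(\xi+\eta)+\sum_{s\in G}\kappa_s(\xi,\eta)B_s(\xi,\eta).
\end{equation}
Here $B_s$ is the strongly continuous family
\[
B_s(\xi,\eta)=\int_0^1\!\!\int_0^1U(r\zeta)\,s\,U((1-r)\zeta)\,U((1-u)\eta)\,r\,dr\,du,\qquad\zeta=\xi+u\eta .
\]
It is \emph{unitary} if $F$ is a Hilbert space and all the $U(\xi)$ and $g$ are unitary.
\end{definition}

\begin{lemma}
Given the other conditions, (\ref{eq:weyl}) holds if and only if the map $\nu\mapsto U(\nu)=\int U(\zeta)g\,d\nu(\zeta,g)$ is multiplicative on $\calm_c$.
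\end{lemma}
\begin{proof}
Write $U_w=U(\xi_1)\cdots U(\xi_N)g$. Multiplicativity is equivalent to $U_w=U(\mu_w)$ for all $w$, by Proposition \ref{prop:conv}. If this holds, summing (\ref{eq:mu}) over $m$ gives (\ref{eq:weyl}).

Conversely, (\ref{eq:weyl}) implies the recursion (\ref{eq:recursion}) for $U_w$. Iterate it $m$ times. The remainder is an integral of operators $U_{w'}$, where $w'$ has at most $N+m$ segments and length at most $\ell=\ell(w)$. Their norms are at most $C^{N+m}$ by uniform boundedness. The total weight is at most $(A\ell^2)^m/m!$ by (\ref{eq:weight}) below. So the remainder tends to zero.
\end{proof}

A representation has \emph{finite length} if the lengths of chains of closed invariant subspaces are bounded. It is \emph{irreducible} if it has exactly two closed invariant subspaces. A \emph{morphism} $F\to F'$ is a closed densely defined operator whose graph is invariant in $F\oplus F'$. The corresponding notion of isomorphism is known for groups as Naimark equivalence.

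We will see that the smooth vectors of $F$ form an $H$-module $F^\infty$. We denote by $F_\fin$ the span of the generalized eigenvectors of $h$ in $F^\infty$.

\begin{theorem}\label{thm:svn}
Let $G\subset Sp(2n,\R)$ be finite and let $c$ be any complex parameter.
\begin{enumerate}
\item For every representation $F$, the module $F_\fin$ is dense in $F$ and is a union of objects of $\calo$. It belongs to $\calo$ if and only if $F$ has finite length.
\item Representations of finite length form a category, composition being the closure of the product. The functor $F\mapsto F_\fin$ is an equivalence from this category to $\calo$. Every object of $\calo$ comes from a representation on a Hilbert space.
\item Every irreducible representation is a completion of exactly one $L(\tau)$, and every $\tau$ occurs.
\item Every unitary representation is an orthogonal sum of irreducible ones. Up to unitary equivalence, these are exactly the completions of the unitary $L(\tau)$.
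\end{enumerate}
\end{theorem}

The proof has three steps:
\begin{enumerate}
\item smooth vectors,
\item spectrum of the oscillator,
\item globalization.
\end{enumerate}
Von Neumann's proof uses an explicit Gaussian projector, which we do not have for $c\ne0$. In its place we prove that $h$ is elliptic in every representation, by a parametrix construction of the kind used by Langlands \cite{La} for Lie groups. The error terms in (\ref{eq:weyl}) cannot be differentiated freely, so we work with a first order square root of $h-z$. This is the Dirac operator of $H$, cf.\ \cite{Ci}. The relations (\ref{eq:euler}) then continue the resolvent of $h$ meromorphically, and a classical Phragm\'en--Lindel\"of argument (cf.\ \cite[Chapter XI]{DS}) shows that the generalized eigenvectors are dense. The last step follows Harish-Chandra's treatment of $K$-finite vectors \cite{HC}.

\subsection{Smooth vectors}

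Fix a representation $F$. The constants $C$ below may depend on it. By (\ref{eq:weyl}), $a\mapsto U(av)$ is a one-parameter group for each $v\in V_\R$. Let $X_v$ be its generator, and put $X_a=X_{e_a}$. The space $F^1=\bigcap_a\Dom X_a$ is a Banach space for the norm $\|f\|_1=\|f\|+\sum_a\|X_af\|$.

Let $f\in F^1$. Take $\eta=\epsilon e_a$ in (\ref{eq:weyl}) and let $\epsilon\to0$. We find that $\xi\mapsto U(\xi)f$ has continuous partial derivatives. Hence $X_vf$ is defined for all $v$ and is linear in $v$, and
\begin{equation}\label{eq:right}
\partial_vU(\xi)f=U(\xi)X_vf+\sum_s\kappa_s(v,\xi)B_s(\xi,0)f .
\end{equation}
Applying (\ref{eq:weyl}) to the pair $(\epsilon v,\xi)$, we find in the same way that $U(\xi)f\in F^1$ and
\begin{equation}\label{eq:left}
X_vU(\xi)f=\partial_vU(\xi)f+\sum_s\kappa_s(v,\xi)B_s(0,\xi)f .
\end{equation}
These formulas show that $U$ is strongly continuous on $F^1$. So $F^1$ is again a representation. We put $F^{k+1}=(F^k)^1$ and $F^\infty=\bigcap_kF^k$.

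For an integrable function $K$ supported in the ball $|\xi|\le2$, write $U(K)=\int K(\xi)U(\xi)d\xi$. If $K$ is smooth, then $U(K)F\subset F^1$ and
\begin{equation}\label{eq:parts}
X_vU(K)=-U(\partial_vK)+E_v(K),\qquad U(K)X_v=-U(\partial_vK)+E'_v(K).
\end{equation}
The first identity holds on $F$; it is obtained by integrating (\ref{eq:weyl}) for $(\epsilon v,\xi)$ against $K(\xi)$ and differentiating at $\epsilon=0$. The second holds on $F^1$, by (\ref{eq:right}). The error terms are the integrals of $K$ against $\sum_s\kappa_s(v,\xi)B_s(0,\xi)$ and $-\sum_s\kappa_s(v,\xi)B_s(\xi,0)$. They make sense for integrable $K$, and
\begin{equation}\label{eq:error}
\|E_v(K)\|+\|E'_v(K)\|\le C|v|\int|\xi|\,|K(\xi)|\,d\xi .
\end{equation}
Fix a smooth radial function $\phi$ of integral one, supported in the unit ball. For any function $\psi$ and $\rho\ge1$, write $\psi_\rho(\xi)=\rho^d\psi(\rho\xi)$. Then $U(\phi_\rho)\to1$ strongly as $\rho\to\infty$.

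\begin{proposition}\label{prop:smooth}
The space $F^\infty$ is dense in $F$, and $v\mapsto X_v$ makes it an $H$-module.
\end{proposition}
\begin{proof}
Since $U(\phi_\rho)F\subset F^1$, the space $F^1$ is dense in $F$. Likewise $F^{k+1}$ is dense in $F^k$. The Mittag-Leffler theorem for inverse limits of Banach spaces shows that $F^\infty$ is dense.

For $f\in F^\infty$, (\ref{eq:right}) and (\ref{eq:left}) give
\[
X_vU(\xi)f-U(\xi)X_vf=\sum_s\kappa_s(v,\xi)\big(B_s(\xi,0)+B_s(0,\xi)\big)f .
\]
Differentiate at $\xi=0$ in a direction $u$. As $B_s(0,0)=s/2$, we get $[X_v,X_u]=\sum_s\kappa_s(v,u)s$. Clearly $gX_v=X_{gv}g$. We extend $X$ to $V$ by complex linearity.
\end{proof}

\subsection{Spectrum of the oscillator}

\begin{proposition}\label{prop:elliptic}
The operator $h$ on $F^\infty$ is closable, and its closure $\bar h$ has the following properties.
\begin{enumerate}
\item $\Dom\bar h\subset F^1$, and $\|f\|_1\le C(\|\bar hf\|+\|f\|)$.
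\item $\bigcap_k\Dom\bar h^k=F^\infty$.
\item If $|\arg\lambda|\ge\pi/4$ and $|\lambda|$ is large, then $R(\lambda)=(\bar h-\lambda)^{-1}$ exists and $\|R(\lambda)\|\le C/|\lambda|$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Lambda=\bigwedge\C^n$, with exterior multiplications $\varepsilon_j$ and contractions $\iota_j$. On $F^1\otimes\Lambda$ define
\[
D=\sum_j(y_j\otimes\varepsilon_j+x_j\otimes\iota_j)=\sum_aX_a\otimes\gamma_a,
\]
where $\gamma_j=(\varepsilon_j-\iota_j)/\sqrt2$ and $\gamma_{n+j}=-i(\varepsilon_j+\iota_j)/\sqrt2$. We have $\gamma_a\gamma_b+\gamma_b\gamma_a=-\delta_{ab}$. For $K$ with values in $\operatorname{End}\Lambda$, put
\[
U(K)=\int U(\xi)\otimes K(\xi)\,d\xi,\qquad D_0K=-\sum_a\gamma_a\partial_aK,\qquad KD_0=-\sum_a(\partial_aK)\gamma_a .
\]
On either side $D_0^2=-\frac12\Delta$. By (\ref{eq:parts}), for smooth $K$ we have
\begin{equation}\label{eq:dirac}
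DU(K)=U(D_0K)+E(K),\qquad U(K)D=U(KD_0)+E'(K),
\end{equation}
with errors bounded as in (\ref{eq:error}). In particular each $U(\phi_\rho)D$ is bounded, so $D$ is closable. The second identity extends to the domain of the closure $\bar D$.

\smallskip
\noindent\emph{The resolvent of $\bar D$.} Let $\theta\ne0$ with $|\operatorname{Im}\theta|\ge|\theta|/4$, and let $k_\theta$ be the decaying fundamental solution of $-\frac12\Delta-\theta^2$ on $V_\R=\R^d$. It is a Bessel potential, and satisfies the standard bound
\[
|\nabla k_\theta(\xi)|+|\theta|\,|k_\theta(\xi)|\le C|\xi|^{1-d}e^{-|\theta||\xi|/4}.
\]
Let $\chi$ be a smooth function supported in the unit ball and equal to one near the origin. Put $K_\theta=\chi\cdot(D_0+\theta)k_\theta$. Then $\int|K_\theta|\le C|\theta|^{-1}$ and $\int|\xi||K_\theta|\le C|\theta|^{-2}$. Both $(D_0-\theta)K_\theta$ and $K_\theta(D_0-\theta)$ are equal to $\delta_0$ plus a function whose $L^1$ norm tends to zero as $\theta\to\infty$.

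Apply (\ref{eq:dirac}) to the ordinary convolution $K_\theta*\phi_\rho$ and let $\rho\to\infty$. We see that $U(K_\theta)$ takes values in $\Dom\bar D$, and that $(\bar D-\theta)U(K_\theta)$ and $U(K_\theta)(\bar D-\theta)$ differ from the identity by operators of norm $o(1)$. Hence, for large $\theta$ in our sectors,
\begin{equation}\label{eq:resD}
\bar D-\theta\text{ is invertible},\qquad\|(\bar D-\theta)^{-1}\|\le C/|\theta| .
\end{equation}

\smallskip
\noindent\emph{Regularity.} Let $f\in\Dom\bar D^2$ and $[f]=\|f\|+\|\bar Df\|+\|\bar D^2f\|$. Let $\psi$ be a smooth scalar function supported in the unit ball. Applying (\ref{eq:dirac}) twice to $U(\psi_\rho)\bar D^2f$, we get
\[
U(\psi_\rho)\bar D^2f=-\tfrac12\rho^2\,U\big((\Delta\psi)_\rho\big)f+O(\rho^{-1})\|\bar Df\|+O(1)\|f\| .
\]
Therefore $\|U((\Delta\psi)_\rho)f\|\le C_\psi\,\rho^{-2}[f]$.

The function $\phi_2-\phi$ is radial with integral zero. By Newton's theorem it equals $\Delta\psi$ for such a function $\psi$. Using the last estimate for $\partial_a\psi$, we find
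\[
\|X_aU(\phi_{2\rho}-\phi_\rho)f\|\le\rho\,\|U((\Delta\partial_a\psi)_\rho)f\|+C\rho^{-1}\|f\|\le C\rho^{-1}[f].
\]
Summing over $\rho=2^k$ shows that $U(\phi_{2^k})f$ converges in $F^1\otimes\Lambda$. Thus
\begin{equation}\label{eq:reg}
\Dom\bar D^2\subset F^1\otimes\Lambda .
\end{equation}
Now apply (\ref{eq:resD}) and (\ref{eq:reg}) to the representations $F^j$, $j<k$. For $\theta$ large enough, depending on $k$, the operator $(\bar D-\theta)^{-2}$ maps $F^j\otimes\Lambda$ into $F^{j+1}\otimes\Lambda$ for all $j<k$. So $\Dom\bar D^{2k}\subset F^k\otimes\Lambda$, and $\bigcap_k\Dom\bar D^k=F^\infty\otimes\Lambda$.

\smallskip
\noindent\emph{Conclusion.} The operator $(\bar D^2-\theta^2)^{-1}=(\bar D-\theta)^{-1}(\bar D+\theta)^{-1}$ has norm $O(|\theta|^{-2})$ and maps $F^\infty\otimes\Lambda$ onto itself. This dense subspace is therefore a core for $\bar D^2$. On it, $D^2$ preserves the exterior degree, because the $x_j$ commute and the $y_j$ commute. In degree zero it equals $\sum_jx_jy_j=h-z$.

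Hence $\bar h-z$ is the degree zero part of $\bar D^2$. As $z$ is a scalar on each isotypic component of $F$, we obtain (2) and (3). Property (1) follows from (\ref{eq:reg}) and the closed graph theorem.
\end{proof}

Let $Z$ be the finite set of eigenvalues of $z$ in $\C G$, and let $\Sigma=Z+\Z_{\ge0}$.

\begin{proposition}\label{prop:spectrum}
The resolvent $R(\lambda)$ is meromorphic on $\C$, with poles in $\Sigma$. The spectral projections $P_\lambda$, $\lambda\in\Sigma$, separate the points of $F$, and $F_\fin=\bigoplus_\lambda P_\lambda F$ is dense in $F$.
\end{proposition}
\begin{proof}
Suppose that $R(\lambda-1)$ exists and $\lambda\notin Z$. By Proposition \ref{prop:elliptic} (2), $R(\lambda-1)$ preserves $F^\infty$. On $F^\infty$ put
\[
T=(\lambda-z)^{-1}\Big(\sum_jx_jR(\lambda-1)y_j-1\Big).
\]
By (\ref{eq:euler}), multiplying $\sum_jx_jR(\lambda-1)y_j$ by $h-\lambda$ on either side gives $h-z$. So $T$ is inverse to $h-\lambda$ on $F^\infty$. Two applications of Proposition \ref{prop:elliptic} (1), with $hy_j=y_j(h-1)$, give
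\[
\|x_jR(\lambda-1)y_jf\|\le C\|R(\lambda-1)\|\big(\|f\|+\|hf\|+\|h^2f\|\big).
\]
Fix a point $\lambda_0$ of the resolvent set and write $R_0=R(\lambda_0)$. Then $TR_0^2$ is bounded, and
\[
T=R_0+(\lambda-\lambda_0)R_0^2+(\lambda-\lambda_0)^2TR_0^2 .
\]
So $T$ is bounded. Hence $R(\lambda)$ exists, and
\begin{equation}\label{eq:step}
1+\|R(\lambda)\|\le C(1+|\lambda|)^2\big(1+\dist(\lambda,Z)^{-1}\big)\big(1+\|R(\lambda-1)\|\big).
\end{equation}
The resolvent is bounded on a left half plane. Iterating (\ref{eq:step}), we see that it exists outside $\Sigma$ and has at most poles on $\Sigma$. So $P_\lambda F$ is the generalized eigenspace of $\bar h$, and it is killed by a power of $\bar h-\lambda$. It lies in $F^\infty$ by Proposition \ref{prop:elliptic} (2).

Choose radii $r_k\in[k,k+1]$ such that the circles $|\lambda|=r_k$ stay at a fixed positive distance from $\Sigma$. On these circles (\ref{eq:step}) gives $\|R(\lambda)\|\le e^{Ck\log k}$ for $k\geq2$.

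Let $f\in F$ and $\varphi\in F^*$ satisfy $\varphi((h-\lambda)^jP_\lambda f)=0$ for all $\lambda\in\Sigma$ and $j\ge0$. Then $\varphi(R(\lambda)f)$ is an entire function of order at most one. It is $O(1/|\lambda|)$ outside the sector $|\arg\lambda|<\pi/4$. By the Phragm\'en--Lindel\"of principle it is bounded, and therefore zero. Since $-\lambda R(\lambda)f\to f$ as $\lambda\to-\infty$, we get $\varphi(f)=0$.

Taking for $\varphi$ a functional which vanishes on $F_\fin$ proves density. Taking for $f$ a vector killed by all the $P_\lambda$ proves separation.
\end{proof}

\subsection{Globalization}

By (\ref{eq:euler}), $F_\fin$ is an $H$-module. The $y_j$ act on it locally nilpotently, since $\operatorname{Re}\Sigma$ is bounded below. So its finitely generated submodules belong to $\calo$.

\begin{lemma}\label{lem:sub}
\begin{enumerate}
\item A closed invariant subspace $F'\subset F$ is the closure of $F'\cap F_\fin$.
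\item If $M\subset F_\fin$ is a submodule which belongs to $\calo$, then its closure $\overline M$ is invariant and $\overline M\cap F_\fin=M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The space $F'$ is a representation with $F'_\fin=F'\cap F_\fin$. Apply Proposition \ref{prop:spectrum} to it.

(2) For $f\in P_\lambda F$ put $|f|_\lambda=\max_{j\geq0}\|(h-\lambda)^jf\|$. By (\ref{eq:euler}) and Proposition \ref{prop:elliptic} (1),
\[
|x_jf|_{\lambda+1}+|y_jf|_{\lambda-1}\le C(|\lambda|+2)\,|f|_\lambda .
\]
Hence $\|\xi^kf\|\le C_f(C|\xi|)^kk!$, where $C$ does not depend on $f$ or $\lambda$. Taylor's formula gives $U(\xi)f=\sum_k\xi^kf/k!$ for $|\xi|<1/C$. So $\overline M$ is stable under these $U(\xi)$, and therefore under all of them.

Finally $P_\lambda M$ is a finite dimensional subspace of $M$, so $P_\lambda\overline M=P_\lambda M$. This gives $\overline M\cap F_\fin=M$.
\end{proof}

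\begin{lemma}\label{lem:exist}
Let $M\in\calo$ carry a $G$-invariant inner product, with completion $F$. Assume that
\begin{enumerate}
\item[(a)] $M=\bigoplus_{k\ge0}M_k$ is an orthogonal sum, and each $v\in V$ maps $M_k$ into $M_{k-1}+M_k+M_{k+1}$ with norm at most $C|v|\sqrt{k+1}$;
\item[(b)] each $\xi\in V_\R$ acts as the sum of an essentially skew-adjoint operator and an operator of norm at most $C|\xi|$.
\end{enumerate}
Then $F$ is a representation with $F_\fin=M$.
\end{lemma}
\begin{proof}
By Stone's theorem and the bounded perturbation theorem \cite[Theorem III.1.3]{EN}, the closure of $\xi$ generates a group $U(a\xi)$, $a\in\R$, and $\|U(\xi)\|\le e^{C|\xi|}$. By (a), for $f\in M$,
\[
\|v_1\cdots v_kf\|\le C_f\,C^k\sqrt{k!}\;|v_1|\cdots|v_k| .
\]
So $U(\xi)f=\sum_k\xi^kf/k!$, which implies strong continuity. More generally, $U(\xi_1)\cdots U(\xi_N)f$ is the sum of the absolutely convergent series $e^{\xi_1}\cdots e^{\xi_N}f$. Thus (\ref{eq:two}) gives (\ref{eq:weyl}) on $M$, and hence on $F$.

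The same estimate shows, by induction on $j$, that $M\subset F^j$ and that the exponential series converges in $F^j$. So $M$ is a dense submodule of $F_\fin$. By Lemma \ref{lem:sub} (2), it equals $F_\fin$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:svn}]
(1) The first assertion has been proved. If $F_\fin\in\calo$, Lemma \ref{lem:sub} identifies closed invariant subspaces with submodules of $F_\fin$, so $F$ has finite length. Otherwise $F_\fin$ contains an infinite strictly increasing chain of objects of $\calo$, and their closures are distinct.

(2) Let $F,F'$ have finite length, and let $T:F\to F'$ be a morphism with graph $\Gamma$. By Lemma \ref{lem:sub}, $\Gamma$ is the closure of $\Gamma_\fin$. The projection of $\Gamma_\fin$ to $F_\fin$ is injective. Its image is dense in $F$, and hence equals $F_\fin$. So $\Gamma_\fin$ is the graph of an $H$-linear map $T_\fin$, which determines $T$.

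Conversely, the closure of the graph of an $H$-linear map $F_\fin\to F'_\fin$ is invariant. Its intersection with $0\oplus F'$ has no nonzero finite vectors by Lemma \ref{lem:sub} (2), and so vanishes by Lemma \ref{lem:sub} (1). Thus this closure is the graph of a morphism, and $T\mapsto T_\fin$ is bijective.

By continuity, $P_\lambda Tf=T_\fin P_\lambda f$ for $f\in\Dom T$. Since the $P_\lambda$ separate points, a product $T'T$ of morphisms is closable. Its closure is the morphism corresponding to $T'_\fin T_\fin$. So we have a category and a fully faithful functor.

Now let $M\in\calo$. Choose a finite dimensional generating subspace $Y\subset M$ which is stable under $G$ and the $y_j$. Then $M$ is the quotient of
\[
\widetilde M=H\otimes_{\C[y]\rtimes G}Y=\C[x]\otimes Y\in\calo
\]
by a submodule $M'$. Give $Y$ a $G$-invariant inner product, and give $\C[x]$ the Fock inner product, in which the monomials $x^\alpha/\sqrt{\alpha!}$ are orthonormal. In orthonormal coordinates with $x_1=\alpha_s$, the operator $P\mapsto(P-s(P))/\alpha_s$ sends $x_1^k$ to $(1-\lambda_s^k)x_1^{k-1}$ and commutes with the other variables. So its norm is at most $2$.

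By (\ref{eq:dunkl}), $y_j$ acts on $\widetilde M$ as $\partial/\partial x_j$ plus a bounded operator. The operators $\sum_j(a_jx_j-\bar a_j\partial/\partial x_j)$ are essentially skew-adjoint by Nelson's analytic vector theorem \cite{Ne}. So Lemma \ref{lem:exist} applies to $\widetilde M$, graded by the degree in $x$, and gives a representation $\widetilde F$ on a Hilbert space. By Lemma \ref{lem:sub} (2), $M$ embeds as a dense submodule in the finite vectors of $F=\widetilde F/\overline{M'}$. By the same lemma, $F_\fin=M$.

(3) This follows from (1), (2) and Lemma \ref{lem:sub}.

(4) Every nonzero representation contains an irreducible one, namely the closure of a simple submodule of $F_\fin$. In a unitary representation orthogonal complements of invariant subspaces are invariant, so Zorn's lemma gives the decomposition. The $X_v$ are skew-symmetric, which means $x_j^*=y_j$ on $F_\fin$. Hence each summand is the completion of a unitary $L(\tau)$.

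Conversely, let $L(\tau)=\bigoplus_kL_k$ be unitary, graded by the degree in $x$. The $L_k$ are orthogonal, and $h-k$ acts on $L_k$ by a scalar independent of $k$. For $f\in L_k$,
\[
\sum_j\|y_jf\|^2=\langle(h-z)f,f\rangle\le C(k+1)\|f\|^2 .
\]
The corresponding bound for $x_j$ follows by taking adjoints. This is condition (a) of Lemma \ref{lem:exist}. By Nelson's theorem, (b) holds with bounded part zero. So the completion is a unitary representation.
\end{proof}

Let $C^*_c$ be the $C^*$-algebra generated by the operators $\int\psi(\xi)U(\xi)g\,d\xi$, with $\psi\in C_c^\infty(V_\R)$ and $g\in G$, for the supremum norm over all unitary representations.

\begin{corollary}
The algebra $C^*_c$ is the direct sum, over the unitary $L(\tau)$, of the algebras of compact operators on their completions. Hence $K_1(C^*_c)=0$, and $K_0(C_c^*)$ is free abelian with one generator for each unitary $L(\tau)$.
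\end{corollary}
\begin{proof}
By Theorem \ref{thm:svn} (4), $C^*_c$ acts faithfully on the sum of these finitely many completions. They are irreducible and pairwise inequivalent for $C^*_c$, because $U(\xi)g$ is a strong limit of generators. It remains to see that the generators act by compact operators on each completion $F$.

They map $F$ boundedly into $F^1$, as in (\ref{eq:parts}). If $f\in F^1$ has components $f_k\in L_k$, then $y_jf$ has components $y_jf_k$, by adjointness. So $\sum_j\|y_jf\|^2\ge\sum_k(k-C)\|f_k\|^2$, and the inclusion $F^1\to F$ is compact.
\end{proof}

\begin{example}
Let $n=1$ and $G=\Z_2$, so that $[y,x]=1+cs$. This is the local model of \cite{HT}, and it goes back to Wigner \cite{Wi}. If $f$ is a lowest weight vector with $sf=\pm f$, then $yx^kf$ equals $kx^{k-1}f$ for even $k$ and $(k\pm c)x^{k-1}f$ for odd $k$. There are always two irreducible representations. One of them is finite dimensional exactly when $c$ is an odd integer, and then there are nonsplit extensions. The module $L(\pm)$ is unitary exactly when $1\pm c\ge0$. So for real $c$, writing $\mathcal K$ for the compact operators, $C^*_c$ is $\mathcal K\oplus\mathcal K$ if $|c|<1$, it is $\mathcal K\oplus\C$ if $|c|=1$, and it is $\mathcal K$ if $|c|>1$.
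\end{example}

\section{Proof of Theorem \ref{thm:moyal}}\label{sec:proof}

The proof has two steps. In the first we bound the total weight of the $m$ times folded paths. In the second we identify the sum of the series with the product in $H$.

\subsection{Step I}

Folding does not increase length, which proves the assertion about supports. Define $W_0(w)=1$ and
\[
W_{m+1}(w)=\sum_{j=2}^N\sum_{s\in G}|\kappa_s(\sigma_j,\xi_j)|\int_0^1\!\!\int_0^1W_m\big(w(j,u,r,s)\big)\,r\,dr\,du .
\]
Clearly $\|\mu^m_w\|\le W_m(w)$. We will show that
\begin{equation}\label{eq:weight}
W_m(w)\le\frac{(A\,\ell(w)^2)^m}{m!}.
\end{equation}

Put $\beta(\xi,\eta)=\sum_{s\in G}|\kappa_s(\xi,\eta)|$. This function is symmetric, is a seminorm in each variable, and vanishes on the diagonal. Since $c$ is a class function, $\beta(g\xi,g\eta)=\beta(\xi,\eta)$. Define
\[
Q(w)=\frac12\sum_{i,j=1}^N\ \sum_{g\in G}\beta(\xi_i,g\xi_j).
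\]
Then $0\le Q(w)\le2A\,\ell(w)^2$. The functional $Q$ has the following properties.
\begin{enumerate}
\item[(i)] It is unchanged when a segment $\xi$ is replaced by $s\xi$, with $s\in G$.
\item[(ii)] It is unchanged when a segment $\xi$ is split into $r\xi$ and $(1-r)\xi$, with $0\le r\le1$.
\item[(iii)] It decreases at least by $\beta(\xi,\eta)$ when two segments $\xi,\eta$ are replaced by $\xi+\eta$.
\end{enumerate}
Property (i) holds because we sum over $G$, and (ii) holds by homogeneity. For (iii), the triangle inequality bounds each new term by the sum of the old terms which it replaces. Among the new terms is $\frac12\beta(\xi+\eta,\xi+\eta)$, which corresponds to $g=1$ and is zero. The four old terms which it replaces add up to $\beta(\xi,\eta)$.

Put $b_j=\beta(\sigma_j,\xi_j)$. To obtain $w(j,u,r,s)$ from $w$, we merge $\xi_1,\dots,\xi_{j-1}$ one after another, split $\xi_j$, and merge $u\xi_j$ with $\sigma_j$. We then split the first segment and apply $s$ to all segments but one. By (i)--(iii),
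\[
0\le Q\big(w(j,u,r,s)\big)\le Q(w)-(b_2+\dots+b_{j-1}+ub_j).
\]
In particular $b_2+\dots+b_N\le Q(w)$.

We claim that $W_m(w)\le(Q(w)/2)^m/m!$ for all paths $w$. This holds for $m=0$. If it holds for $m$, then, with $Q=Q(w)$,
\begin{align*}
W_{m+1}(w)&\le\frac12\sum_{j=2}^Nb_j\int_0^1\frac{(Q-b_2-\dots-b_{j-1}-ub_j)^m}{2^m\,m!}\,du\\
&\le\frac12\int_0^Q\frac{(Q-b)^m}{2^m\,m!}\,db=\frac{(Q/2)^{m+1}}{(m+1)!}.
\end{align*}
This proves the claim, and with it (\ref{eq:weight}) and part (1) of the theorem.

\subsection{Step II}

Iterate Lemma \ref{lem:fold} $m$ times. The remainder vanishes to order $2m$ in $\xi_1,\dots,\xi_N$. Hence, as formal power series with coefficients in $H$,
\[
e^w=\sum_{m\ge0}\int e^\zeta g'\,d\mu^m_w(\zeta,g').
\]
Under symmetrization $e^\zeta g'$ corresponds to $e^{\langle\zeta,p\rangle}g'$. So the left hand side of Theorem \ref{thm:moyal} (2) equals $\sum_m\widehat{\mu^m_w}(p)$ as a formal power series in the $\xi_j$.

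By the description following (\ref{eq:mu}), each $\widehat{\mu^m_w}(p)$ is an entire function of $(\xi_1,\dots,\xi_N,p)$ which vanishes to order $2m$ in the $\xi_j$. By Step I, its norm is at most $e^{\ell|p|}(A\ell^2)^m/m!$. Therefore the sum $\widehat\mu_w(p)$ is entire, and its Taylor series in the $\xi_j$ is the formal series above. The expansion of an entire function into multihomogeneous components converges absolutely and locally uniformly. This proves part (2). \qed

\end{document}
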